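\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eq}{\mathscr{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Conservation Laws and Equilibrium Measures\\ without the Garden-of-Eden Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kari and Taati proved that a surjective cellular automaton on a strongly irreducible shift of finite type conserves an observable with summable variations exactly when it maps the set of equilibrium measures of that observable onto itself. Their proof rests on the Garden-of-Eden theorem and on the theorem of Dobrushin, Lanford and Ruelle. We give a short proof that uses neither. It consists of one inequality between cylinder probabilities, obtained from the chain rule for entropy and applied twice. The finite type hypothesis turns out to be unnecessary.
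\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A surjective cellular automaton can be read as a toy law of motion for a lattice of spins or particles. Such a law may leave two kinds of objects unchanged: additive quantities such as energy, and probability measures that describe thermal equilibrium. For instance, the rule $(\Phi x)(i)=x(i)+x(i+1) \bmod 2$ does not conserve the number of ones, and it preserves no biased Bernoulli measure of full support.

Kari and Taati showed that the two kinds of invariance go together. After treating one-dimensional Bernoulli measures by elementary means~\cite{KT12}, they proved that a surjective cellular automaton on a strongly irreducible shift of finite type conserves an observable with summable variations if and only if it maps the set of its equilibrium measures onto itself (\cite{KT15}, Section~4.2). Their argument has three ingredients. The Garden-of-Eden theorem~\cite{Moo62,Fio03} makes the automaton pre-injective, from which they deduce that it preserves entropy. The Dobrushin--Lanford--Ruelle theorem (see~\cite{Rue04}, Theorem~4.2) shows that an equilibrium measure determines its Hamiltonian. A Hahn--Banach argument connects the different notions of conservation.

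In this article a single inequality takes the place of this machinery. It says that an equilibrium measure for $f$ gives each pattern on a cube its Boltzmann weight, up to normalization and a boundary error (Theorem~\ref{thm:bounds}). If one pattern were too frequent relative to another, rewriting a few of its occurrences would gain more entropy than it costs in energy.

We use the inequality twice. For $f=0$, it says that measures of maximum entropy are almost uniform on patterns. A surjective cellular automaton maps some such measure to another, so no pattern has many pre-images, and entropy is preserved (Theorem~\ref{thm:entropy}). For general $f$, it says that the block sums of $f$ can be read off from any equilibrium measure. The theorem of Kari and Taati follows (Theorem~\ref{thm:main}).

Only compactness and the basic properties of Shannon entropy are used. Pre-injectivity, partition functions, Gibbs measures and the ergodic theorem play no part. Neither does the finite type property, so the result holds on every strongly irreducible shift. The original route is closed in this generality, because a surjective cellular automaton on the even shift need not be pre-injective~\cite{Fio00}.

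Bounds like those of Theorem~\ref{thm:bounds} are known. In one dimension they go back to Bowen~\cite{Bow74}. In any dimension, Pfister and Sullivan~\cite{PS19} proved them, with error $o(n^d)$, for absolutely summable interactions, using differentiability of the pressure and theorems of Mazur and of Lanford and Robinson. Modifying a measure on a sparse set of windows is also an established idea~\cite{BS94,Mey13}. Closest to our proof are those of Garc\'ia-Ramos and Pavlov~\cite{GP18} and Hedges~\cite{Hed24}. They rewrite a small fraction of the occurrences of one pattern as another, assuming that this is legal in every context, and count typical patterns. We allow a repair around each window and replace the counting by the chain rule. Bounding pre-images by comparing measures is in the spirit of the classical balance theorems~\cite{Hed69,CP74}, and the final comparison of the variational problems for $f$ and $f\circ\Phi$ is that of~\cite{KT15}. Our contribution is the short proof of the bounds and the observation that they suffice for the whole theorem.

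Section~\ref{sec:background} fixes the setting, Section~\ref{sec:rewriting} proves the inequality, and Section~\ref{sec:ca} applies it to cellular automata. The appendix, on which Theorem~\ref{thm:main} does not depend, translates the result into the language of Gibbs measures.

\section{Background}
\label{sec:background}

\subsection{Shifts and Observables}

Let $A$ be a finite alphabet. We write $|j|$ for the maximum norm of $j\in\Z^d$ and set $I_n=\{j:|j|\le n\}$, which is empty for $n<0$. The shift acts on $A^{\Z^d}$ by $(\sigma^jx)(i)=x(i+j)$. A \emph{shift space} is a non-empty closed invariant set $\X\subseteq A^{\Z^d}$. For $u\in\X$, the cylinder $[u]_n$ is the set of $x\in\X$ that agree with $u$ on $I_n$. The number of distinct cylinders $[u]_n$ is denoted by $N_n$.

Throughout, $\X$ is \emph{strongly irreducible}. We need only the following consequence of this property. There is an $r\ge0$ such that
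\begin{equation}\label{eq:glue}
\text{for all $x,v\in\X$ and all $n$, some $y\in[v]_n$ agrees with $x$ outside $I_{n+r}$.}
\end{equation}
We call $I_{n+r}\setminus I_n$ the \emph{collar} and put $\kappa_n=|I_{n+r}\setminus I_n|\log|A|=O(n^{d-1})$.

A \emph{cellular automaton} is a continuous map $\Phi:\X\to\X$ commuting with the shift. It has a \emph{radius} $\rho$, meaning that $[x]_{n+\rho}$ determines $[\Phi x]_n$ for all $n$.

For a continuous observable $f:\X\to\mathbb{R}$, write
\[
S_nf=\sum_{j\in I_n}f\circ\sigma^j,\qquad \osc f=\max f-\min f,\qquad
\var_kf=\sup\{f(y)-f(x): x=y\text{ on }I_k\}.
\]
Thus $\var_kf$ is non-increasing in $k$ and equals $\osc f$ for $k<0$. The observable is \emph{local} if $\var_kf=0$ for some $k$. It has \emph{summable variations}, written $f\in SV$, if $\sum_{k\ge0}(k+1)^{d-1}\var_kf<\infty$. In that case $f\circ\Phi\in SV$ too, and $f$ generates the \emph{Hamiltonian}
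\[
\Delta_f(x,y)=\sum_{j\in\Z^d}\big[f(\sigma^jy)-f(\sigma^jx)\big],
\]
defined for \emph{asymptotic} $x$ and $y$, that is, those differing at finitely many sites.

As in~\cite{KT15}, continuous observables $f$ and $g$ are \emph{physically equivalent} if $g-f$ is a uniform limit of local observables $w$ with $\Delta_w=0$. The automaton $\Phi$ \emph{conserves} $f$ if $f$ and $f\circ\Phi$ are physically equivalent.

\subsection{Entropy and Equilibrium Measures}

Measures are Borel probability measures, and ``invariant'' means shift-invariant. Let $H_\pi(I_n)$ be the Shannon entropy of the pattern on $I_n$ under $\pi$. The entropy per site of an invariant measure is
\[
h(\pi)=\lim_n H_\pi(I_n)/|I_n|=\inf_n H_\pi(I_n)/|I_n| ,
\]
and the limit is the same along any growing cubes. Clearly $h(\Phi\pi)\le h(\pi)$ for every cellular automaton $\Phi$. The \emph{equilibrium measures} for a continuous $f$ are the invariant measures that maximize
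\[
F_f(\pi)=h(\pi)-\pi(f).
\]
They form a set $\Eq_f$, which is non-empty because $h$, an infimum of continuous functions, is upper semi-continuous. We recall one standard fact.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\Theta:\mathcal{Y}\to\mathcal{Z}$ be a continuous shift-commuting surjection between shift spaces. Every invariant measure $\nu$ on $\mathcal{Z}$ is the image of an invariant measure on $\mathcal{Y}$.
\end{lemma}
\begin{proof}
The images of measures on $\mathcal{Y}$ form a compact convex set containing all point masses. Hence $\nu=\Theta\pi$ for some $\pi$. Take a limit point of $|I_n|^{-1}\sum_{j\in I_n}\sigma^j\pi$.
\end{proof}

\section{Rewriting Patterns}
\label{sec:rewriting}

\subsection{The Cost in Energy}

Fix $f\in SV$, $n\ge1$ and $u,v\in\X$. Let $T\subseteq\Z^d$ be such that the cubes $j+I_{n+r}$, $j\in T$, are disjoint. We say that $y\in\X$ is a \emph{rewriting of $x\in\X$ along $T$} if
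\[
\sigma^jx\in[u]_n\ \text{ and }\ \sigma^jy\in[v]_n\ \text{ for all } j\in T,
\qquad x=y\ \text{ outside } T+I_{n+r}.
\]
If $x$ meets the first condition, such a $y$ exists: apply~\eqref{eq:glue} in one cube after another. Set
\[
\varepsilon_n(j)=2\var_{\left||j|-n\right|-r-1}f,\qquad
c(j)=\varepsilon_n(j)+\mathbf{1}_{I_n}(j)\big[f(\sigma^{-j}v)-f(\sigma^{-j}u)\big].
\]
There are $O\big(n^{d-1}(k+1)^{d-1}\big)$ sites $j$ with $\big||j|-n\big|=k$. Since $f\in SV$, we get
\begin{equation}\label{eq:total}
\sum_jc(j)=S_nf(v)-S_nf(u)+B_n,\qquad\text{where } B_n=\sum_j\varepsilon_n(j)=O(n^{d-1}).
\end{equation}

\begin{lemma}\label{lem:energy}
If $y$ is a rewriting of $x$ along $T$, then $f(y)-f(x)\le\sum_{j\in T}c(j)$.
\end{lemma}
\begin{proof}
We may assume that $T\ne\varnothing$. Let $j$ be a point of $T$ closest to the origin. The other points of $T$ lie outside $I_n$, where $c\ge0$, so it suffices to show that $f(y)-f(x)\le c(j)$. If $|j|\le n$, then on $I_{n-|j|}$ the configurations $x$ and $y$ agree with $\sigma^{-j}u$ and $\sigma^{-j}v$ respectively. If $|j|>n$, then $x$ and $y$ agree on $I_{|j|-n-r-1}$. In both cases the claim follows from the definition of $\varepsilon_n(j)$.
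\end{proof}

\subsection{The Gain in Entropy}

\begin{theorem}\label{thm:bounds}
Let $\X$ be strongly irreducible, $f\in SV$ and $\mu\in\Eq_f$. For all $n\ge1$ and $u,v\in\X$,
\begin{equation}\label{eq:bounds}
\mu[u]_n\,\e^{S_nf(u)}\le \e^{B_n+\kappa_n}\,\mu[v]_n\,\e^{S_nf(v)} .
\end{equation}
In particular, $\mu$ has full support, and $u\mapsto\log\mu[u]_n+S_nf(u)$ has oscillation $O(n^{d-1})$.
\end{theorem}
\begin{proof}
Put $a=\mu[u]_n$ and $b=\mu[v]_n$. If $[u]_n=[v]_n$, then $S_nf(u)-S_nf(v)\le\sum_{j\in I_n}\var_{n-|j|}f\le B_n$. We may therefore assume that the two cylinders are disjoint and that $a>0$. Fix $0<s<a$ and let $L=2(n+r)+1$.

\emph{A random rewriting.} Draw $x$ from $\mu$ and, independently, a uniformly random coset $G$ of $L\Z^d$. Form $T$ by keeping each $j\in G$ with $\sigma^jx\in[u]_n$ independently with probability $s/a$. The law of $(x,G,T)$ is invariant. Regard $G$ and $T$ as binary configurations. The quadruples $(x,G,T,y)$ in which $y$ is a rewriting of $x$ along $T$ form a shift space that projects onto the shift space of triples. By Lemma~\ref{lem:lift}, we can thus adjoin a random rewriting $y$ so that the joint law is invariant. Let $\nu$ be the law of $y$.

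\emph{Energy.} Each site belongs to $T$ with probability $sL^{-d}$. Taking expectations in Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:energy}
\nu(f)-\mu(f)\le sL^{-d}\sum_jc(j).
\end{equation}

\emph{Entropy.} Condition on the value of $G$. The set $J=G\cap[0,kL)^d$ has $k^d$ points, and $\Lambda=J+I_{n+r}$ is a cube of side $kL$. Let $\tau=T\cap J$, whose expected size is $k^ds$. The pattern $x_\Lambda$ can be recovered from $y_\Lambda$, $\tau$ and the contents of $x$ in the collars around the points of $\tau$. By the chain rule,
\[
H(x_\Lambda)+H(\tau\mid x_\Lambda)\le H(y_\Lambda)+H(\tau\mid y_\Lambda)+k^ds\,\kappa_n .
\]
With $H_2$ denoting binary entropy, we have
\[
H(\tau\mid x_\Lambda)=k^d\,a\,H_2\Big(\frac sa\Big),\qquad
H(\tau\mid y_\Lambda)\le k^d\,(b+s)\,H_2\Big(\frac{s}{b+s}\Big).
\]
The first relation holds by construction. The second is subadditivity over $j\in J$: the event $\sigma^jy\in[v]_n$ has probability $b+s$ and contains the event $j\in T$, which has probability $s$. Writing $\eta(t)=-t\log t$, we obtain
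\[
H(y_\Lambda)-H(x_\Lambda)\ge k^d\big(D(s)-s\kappa_n\big),\qquad
D(s)=\eta(a-s)-\eta(a)+\eta(b+s)-\eta(b).
\]
Now average over $G$. The term $H(x_\Lambda)$ is the entropy of $\mu$ on a cube of side $kL$. The average of $H(y_\Lambda)$ is at most the entropy of $\nu$ on the cube $[-L,(k+1)L)^d$, which always contains $\Lambda$. Dividing by $(kL)^d$ and letting $k\to\infty$, we get
\begin{equation}\label{eq:gain}
h(\nu)-h(\mu)\ge L^{-d}\big(D(s)-s\kappa_n\big).
\end{equation}

\emph{Comparison.} Since $F_f(\nu)\le F_f(\mu)$, inequalities~\eqref{eq:energy} and~\eqref{eq:gain} give $D(s)/s\le\kappa_n+\sum_jc(j)$. As $s\to0$, the left side tends to $\log(a/b)$, or to $+\infty$ if $b=0$. In view of~\eqref{eq:total}, this is~\eqref{eq:bounds}.
\end{proof}

\section{Cellular Automata}
\label{sec:ca}

\subsection{Preservation of Entropy}

The first application of Theorem~\ref{thm:bounds} is to $f=0$.

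\begin{theorem}\label{thm:entropy}
Let $\Phi$ be a surjective cellular automaton on a strongly irreducible shift. Then $h(\Phi\pi)=h(\pi)$ for every invariant measure $\pi$.
\end{theorem}
\begin{proof}
Choose $\nu\in\Eq_0$ and lift it to an invariant $\mu$ with $\Phi\mu=\nu$. As $h(\mu)\ge h(\nu)$, also $\mu\in\Eq_0$. By Theorem~\ref{thm:bounds}, both measures give every cylinder $[u]_n$ a probability within a factor $\e^{\kappa_n}$ of $1/N_n$.

Let $\rho$ be a radius for $\Phi$, and suppose that $\Phi^{-1}[u]_n$ consists of $m$ cylinders on $I_{n+\rho}$. Then
\[
m\,\e^{-\kappa_{n+\rho}}/N_{n+\rho}\le\mu\big(\Phi^{-1}[u]_n\big)=\nu[u]_n\le\e^{\kappa_n}/N_n .
\]
Since $N_{n+\rho}\le|A|^{|I_{n+\rho}\setminus I_n|}N_n$, we have $\log m=O(n^{d-1})$ uniformly in $u$. Hence $H_\pi(I_{n+\rho})\le H_{\Phi\pi}(I_n)+O(n^{d-1})$, and so $h(\pi)\le h(\Phi\pi)$. The opposite inequality always holds.
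\end{proof}

\subsection{Conservation Laws}

Let $f\in SV$, and let $y$ be a rewriting of $x$ along $\{0\}$. Then $\sigma^{-j}y$ is a rewriting of $\sigma^{-j}x$ along $\{j\}$. Summing Lemma~\ref{lem:energy} over $j$ gives
\begin{equation}\label{eq:delta}
\Delta_f(x,y)\le S_nf(v)-S_nf(u)+B_n .
\end{equation}
Taking $x=u$, we see that
\begin{equation}\label{eq:trivial}
\text{if $w\in SV$ and $\Delta_w=0$, then $\osc S_nw=O(n^{d-1})$.}
\end{equation}

\begin{lemma}\label{lem:equiv}
Continuous observables $f$ and $g$ are physically equivalent if and only if $\osc S_n(g-f)=o(n^d)$. In that case, $\pi(g-f)$ has the same value for all invariant $\pi$.
\end{lemma}
\begin{proof}
Put $w=g-f$. The condition $\osc S_nw=o(n^d)$ passes to uniform limits, so it is necessary by~\eqref{eq:trivial}. Conversely, take a local $w'$ with $\|w-w'\|\le\delta$ and a point $z\in\X$. The local observable
\[
w''=w'-\frac{S_nw'}{|I_n|}+\frac{S_nw(z)}{|I_n|}
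\]
satisfies $\Delta_{w''}=0$ and $\|w-w''\|\le2\delta+\osc(S_nw)/|I_n|$. This proves sufficiency. The last claim follows from $\pi(w)=\pi(S_nw)/|I_n|$.
\end{proof}

\subsection{Invariance of Equilibrium Measures}

For $\X$ of finite type, the following is the theorem of Kari and Taati.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a surjective cellular automaton on a strongly irreducible shift $\X$. For $f\in SV$, the following are equivalent.
\begin{enumerate}[\rm a)]
\item $\Phi$ conserves $f$.
\item $\Phi\Eq_f=\Eq_f$.
\item Some $\mu\in\Eq_f$ satisfies $\Phi\mu\in\Eq_f$.
\end{enumerate}
The implications {\rm a)} $\Rightarrow$ {\rm b)} $\Rightarrow$ {\rm c)} hold for every continuous $f$.
\end{theorem}
\begin{proof}
Put $g=f\circ\Phi$. By Theorem~\ref{thm:entropy}, $F_g(\pi)=F_f(\Phi\pi)$ for every invariant $\pi$.

a) $\Rightarrow$ b). By Lemma~\ref{lem:equiv}, there is a constant $\gamma$ with $(\Phi\pi)(f)=\pi(f)+\gamma$ for all invariant $\pi$. Iterating $\Phi$ shows that $\gamma=0$, since $f$ is bounded. Thus $F_f(\Phi\pi)=F_f(\pi)$, so $\pi\in\Eq_f$ if and only if $\Phi\pi\in\Eq_f$. By Lemma~\ref{lem:lift}, every element of $\Eq_f$ has the form $\Phi\pi$ with $\pi$ invariant.

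b) $\Rightarrow$ c). The set $\Eq_f$ is not empty.

c) $\Rightarrow$ a). For every invariant $\pi$ we have $F_g(\pi)=F_f(\Phi\pi)\le F_f(\Phi\mu)=F_g(\mu)$. Hence $\mu\in\Eq_f\cap\Eq_g$. By Theorem~\ref{thm:bounds}, both $\log\mu[u]_n+S_nf(u)$ and $\log\mu[u]_n+S_ng(u)$ have oscillation $O(n^{d-1})$ in $u$. So does their difference $S_n(g-f)$, and Lemma~\ref{lem:equiv} applies.
\end{proof}

\section{Conclusions}

Both halves of the correspondence come from inequality~\eqref{eq:bounds}, and the shift space enters only through the gluing property~\eqref{eq:glue}. The finite type property is needed only to restate the result for Gibbs measures, which the appendix does. The method relies on shift invariance. It does not decide whether conservation forces non-invariant Gibbs measures to have Gibbs images, a question raised in~\cite{KT15}.

\appendix
\section{Appendix: The Formulation with Gibbs Measures}

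Kari and Taati also state their result for Hamiltonians and Gibbs measures. We derive that form from the estimates above. Let $\X$ be strongly irreducible and of finite type, and let $f\in SV$. A measure is \emph{Gibbs} for $\Delta_f$ if, given the configuration outside any finite set, the conditional probabilities of any two completions $y,x\in\X$ are almost surely in the ratio $\e^{-\Delta_f(x,y)}$. The next proposition contains the Dobrushin--Lanford--Ruelle theorem.

\begin{proposition}\label{prop:gibbs}\leavevmode
\begin{enumerate}[\rm a)]
\item Every Gibbs measure for $\Delta_f$ satisfies~\eqref{eq:bounds}.
\item Every invariant measure satisfying~\eqref{eq:bounds} is in $\Eq_f$.
\item If $\mu\in\Eq_f$, then $\mu[v]_n/\mu[u]_n\to\e^{-\Delta_f(u,v)}$ for all asymptotic $u,v\in\X$, and $\mu$ is Gibbs for $\Delta_f$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Condition on the configuration outside $I_{n+r}$. At most $\e^{\kappa_n}$ completions lie in $[u]_n$, and at least one lies in $[v]_n$. Compare their probabilities using~\eqref{eq:delta}, and integrate.

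b) Let $\mu$ be the measure and $\pi$ any invariant measure. Take logarithms in~\eqref{eq:bounds}, and integrate $u$ against $\mu$ and $v$ against $\pi$. Jensen's inequality gives $\int\log\mu[v]_n\,\mathrm{d}\pi(v)\le-H_\pi(I_n)$, so
\[
H_\pi(I_n)-|I_n|\,\pi(f)\le H_\mu(I_n)-|I_n|\,\mu(f)+O(n^{d-1}).
\]
Hence $F_f(\pi)\le F_f(\mu)$.

c) Let $u\ne v$ agree outside $I_m$. As $\X$ is of finite type, for large $n$ every $x\in[u]_n$ remains in $\X$ when its contents on $I_m$ are replaced by those of $v$. Use only these rewritings in the proof of Theorem~\ref{thm:bounds}. The collars are untouched, so $\kappa_n$ drops out. In the proof of Lemma~\ref{lem:energy}, the pairs $(x,y)$ and $(\sigma^{-j}u,\sigma^{-j}v)$ now each agree on $I_{|j|-m-1}$. We may therefore replace $\varepsilon_n(j)$ by $\min\{\varepsilon_n(j),\,2\var_{|j|-m-1}f\}$, whose sum over $j$ tends to $0$ by dominated convergence. It follows that
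\[
\log\frac{\mu[u]_n}{\mu[v]_n}\le S_nf(v)-S_nf(u)+o(1)=\Delta_f(u,v)+o(1).
\]
Exchanging $u$ and $v$ gives the limit. By martingale convergence, conditioning on $I_n\setminus E$, for a finite set $E$, converges almost surely to conditioning on $\Z^d\setminus E$. Thus $\mu$ is Gibbs.
\end{proof}

\begin{corollary}
Let $\Phi$ be a surjective cellular automaton on a strongly irreducible shift of finite type, and let $f\in SV$. The following are equivalent.
\begin{enumerate}[\rm a)]
\item $\Delta_f(\Phi x,\Phi y)=\Delta_f(x,y)$ for all asymptotic $x,y$.
\item $\Phi$ maps the set of invariant Gibbs measures for $\Delta_f$ onto itself.
\item There is a measure $\pi$, not necessarily invariant, such that $\pi$ and $\Phi\pi$ are Gibbs for $\Delta_f$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:gibbs}, the set in b) is $\Eq_f$, so b) implies c). Condition a) says that $\Delta_{f\circ\Phi}=\Delta_f$. It implies b) by~\eqref{eq:trivial}, Lemma~\ref{lem:equiv} and Theorem~\ref{thm:main}.

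Assume c). All shifts of $\pi$ and of $\Phi\pi$ are Gibbs, and so satisfy~\eqref{eq:bounds}. This inequality is preserved by averages and weak limits. If $\mu$ is a limit point of $|I_k|^{-1}\sum_{j\in I_k}\sigma^j\pi$, then $\mu,\Phi\mu\in\Eq_f$ by Proposition~\ref{prop:gibbs}b. As in the proof of Theorem~\ref{thm:main}, $\mu\in\Eq_f\cap\Eq_{f\circ\Phi}$. The limit in Proposition~\ref{prop:gibbs}c now gives $\Delta_f=\Delta_{f\circ\Phi}$.
\end{proof}

\end{document}
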